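# A short proof of the logarithmic Sobolev inequality for Dunkl operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velicu proved a tight logarithmic Sobolev inequality for the Dunkl gradient and the measures $e^{-|x|^p}w(x)\,dx$, where $p\ge2$ and $w$ is the Dunkl weight. We derive it from one integration by parts, convexity on a Weyl chamber, and conditioning on the orbits of the reflection group. The constant obtained is independent of $p$. The same ingredients give the companion Poincaré, $\Phi$-Sobolev and Euclidean logarithmic Sobolev inequalities.

## 1. The theorem

Let $R\subset\mathbb R^N$ be a reduced root system, normalised by $|\alpha|^2=2$, with positive roots $R_+$ and reflections $\sigma_\alpha$. Let $k:R\to[0,\infty)$ be invariant under these reflections. Put
$$
\delta_\alpha f=f-f\circ\sigma_\alpha,\qquad
T_jf=\partial_jf+\sum_{\alpha\in R_+}k_\alpha\alpha_j\frac{\delta_\alpha f}{\langle\alpha,x\rangle},\qquad
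\nabla_k=(T_1,\dots,T_N),
$$
$$
w(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k_\alpha},\qquad dm=w\,dx,\qquad d\mu=d\mu_p=Z_p^{-1}e^{-|x|^p}dm,
$$
where $Z_p$ makes $\mu$ a probability measure. Write
$$
\mathcal E(f)=\int|\nabla_kf|^2d\mu,\qquad \operatorname{Ent}_\nu(v)=\int v\log\frac{v}{\int v\,d\nu}\,d\nu .
$$
Functions are real-valued. As in [V1], $H^1_k(\mu)$ consists of the $f\in L^2(\mu)$ whose weak derivatives $T_jf$ lie in $L^2(\mu)$, and similarly for $H_k^1(m)$. Weak derivatives are defined by $\int (T_jf)\varphi\,dm=-\int fT_j\varphi\,dm$ for all $\varphi\in C_c^\infty$.

Deleting the roots with $k_\alpha=0$ leaves a root system, possibly empty, and changes neither $T_j$ nor $w$. **So we assume, without loss of generality, that every $k_\alpha>0$.** Sums over $\alpha$ run over $R_+$.

Let $G$ be the finite group generated by the $\sigma_\alpha$. The symbols $\mathbb E_g$, $\operatorname{Var}_G$ and $\operatorname{Ent}_G$ refer to the uniform measure on $G$. Let $B\ge 0$ be the least constant such that
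$$
\operatorname{Ent}_G(u^2)\le B\sum_\alpha k_\alpha\,\mathbb E_g\big(u(g)-u(\sigma_\alpha g)\big)^2\qquad\text{for all }u:G\to\mathbb R. \tag{1}
$$
This constant is finite. Indeed, if $\mathbb E_g u^2=1$, then $\log t\le t-1$ and $u^2\le|G|$ give
$$
\operatorname{Ent}_G(u^2)\le\operatorname{Var}_G(u^2)\le4|G|\operatorname{Var}_G(u).
$$
The sum in (1) is a nonnegative quadratic form on $\mathbb R^G$ that vanishes only on constants, so it dominates a positive multiple of the variance.

**Theorem 1.** *For every $p\ge2$ and every $f\in H^1_k(\mu)$,*
$$
\operatorname{Ent}_\mu(f^2)\le\max(e,2B)\int|\nabla_kf|^2\,d\mu .
$$
*For $p=2$ the constant can be replaced by $\max(1,B)$.*

### Previous work

With an unspecified constant, this is the main theorem of Velicu [V1, Theorem 7.1]. I know of no other proof in this generality. That proof has five stages:

1. The Dunkl–Sobolev inequality of [V2], which requires $N+2\sum k_\alpha>2$, gives a logarithmic Sobolev inequality for $m$.
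2. Two $U$-bounds in the sense of [HZ] transfer it to a defective inequality for $\mu$.
3. A Dunkl–Poincaré inequality is derived on balls.
4. A $U$-bound extends it to a Poincaré inequality for $\mu$.
5. Rothaus's lemma removes the defect.

For the Gaussian weight, the preprint [OU] also states a logarithmic inequality for the Dunkl Ornstein–Uhlenbeck semigroup. For the ordinary gradient on a single chamber, the use of convexity is well known; see Chafaï and Lehec [CL].

### What is new

The proof below uses none of these five stages. It rests on the observation that $\mathcal E(f)$ is exactly the ordinary Dirichlet energy plus a jump energy along $G$-orbits, and that for $p\ge2$ the jump rates are bounded below. The entropy splits into two matching parts. The proof covers all $N$ and $k$ at once. Its constant is uniform in $p$, and is dimension-free or optimal in the cases described in Section 4.

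The unweighted version of the energy identity is the known carré du champ formula, used in [V2] to compare $\nabla_k$ with $\nabla$. A related energy for $\mathbb Z_2^N$ appears in [MZ]. What matters here is an additional positive term contributed by the factor $e^{-|x|^p}$. Splitting entropy by conditioning is a standard device, familiar from tensorisation [G].

## 2. Standard facts used

We use three textbook properties of Dunkl operators [R, §2].

* **(D1)** $T_j$ preserves $C_c^\infty$ and lowers the degree of polynomials. For radial $\chi\in C^1$, we have $T_j(\chi f)=\chi T_jf+f\partial_j\chi$.
* **(D2)** $\int (T_jf)h\,dm=-\int fT_jh\,dm$ for $f\in C_c^\infty$ and $h\in C_c^1$.
* **(D3)** $\displaystyle\Delta_kf:=\sum_jT_j^2f=w^{-1}\operatorname{div}(w\nabla f)-2\sum_\alpha k_\alpha\frac{\delta_\alpha f}{\langle\alpha,x\rangle^2}$.

The Weyl chambers are the components of $\{w>0\}$. They are convex, and $G$ permutes them transitively.

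Say that a probability measure $\nu$ satisfies $\mathrm{LS}(A)$ if $\operatorname{Ent}_\nu(u^2)\le A\int|\nabla u|^2d\nu$ for all bounded Lipschitz $u$ on $\mathbb R^N$. We use two classical criteria for the ordinary gradient. Their short proofs are recalled in the Appendix.

* **Bakry–Émery** [BE, BL]. Let $\Omega$ be open and convex, and let $V-\frac\kappa2|x|^2$ be convex on $\Omega$, with $\kappa>0$. Then $d\nu\propto\mathbf 1_\Omega e^{-V}dx$ satisfies $\mathrm{LS}(2/\kappa)$.
* **Holley–Stroock** [HS]. If $\nu$ satisfies $\mathrm{LS}(A)$ and $0\le h\le1$, then $d\nu'\propto e^hd\nu$ satisfies $\mathrm{LS}(eA)$.

## 3. Proof of Theorem 1

### Step 1. Split the energy

*For $p>1$ and $f\in C_c^\infty$,*
$$
\mathcal E(f)=\int|\nabla f|^2d\mu+\sum_\alpha k_\alpha\int c_\alpha\,(\delta_\alpha f)^2d\mu,
\qquad c_\alpha(x)=\frac1{\langle\alpha,x\rangle^2}+\frac p2|x|^{p-2}. \tag{2}
$$

Let $\rho$ be the Lebesgue density of $\mu$. By definition, $x\cdot\nabla_kf=x\cdot\nabla f+\sum_\alpha k_\alpha\delta_\alpha f$. Hence (D1)–(D3) give
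$$
\begin{aligned}
\mathcal E(f)&=-\int f\,\big(\Delta_kf-p|x|^{p-2}\,x\cdot\nabla_kf\big)\,d\mu\\
&=-\int f\operatorname{div}(\rho\nabla f)\,dx+2\sum_\alpha k_\alpha\int c_\alpha f\,\delta_\alpha f\,d\mu .
\end{aligned}
$$
All terms are integrable: $\delta_\alpha f=O(|\langle\alpha,x\rangle|)$, and $w/|\langle\alpha,x\rangle|$ is locally integrable because $k_\alpha>0$. For the same reason $\rho\in W^{1,1}_{\rm loc}$, so the first term equals $\int|\nabla f|^2d\mu$.

The substitution $x\mapsto\sigma_\alpha x$ preserves $c_\alpha\,d\mu$ and changes the sign of $\delta_\alpha f$. Therefore $2\int c_\alpha f\,\delta_\alpha f\,d\mu=\int c_\alpha(\delta_\alpha f)^2d\mu$, which proves (2).

### Step 2. Split the entropy

*Let $\nu$ be an absolutely continuous $G$-invariant probability measure, and let $H$ be a chamber. If $\nu(\cdot\mid H)$ satisfies $\mathrm{LS}(A)$, then for bounded Lipschitz $f$,*
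$$
\operatorname{Ent}_\nu(f^2)\le A\int|\nabla f|^2d\nu+B\sum_\alpha k_\alpha\int(\delta_\alpha f)^2d\nu. \tag{3}
$$

Put $F(x)=(\mathbb E_gf(gx)^2)^{1/2}$. By invariance of $\nu$,
$$
\operatorname{Ent}_\nu(f^2)=\operatorname{Ent}_\nu(F^2)+\int\operatorname{Ent}_G\big(g\mapsto f(gx)^2\big)\,d\nu(x). \tag{4}
$$
The function $F$ is invariant, bounded and Lipschitz. By Cauchy–Schwarz, $|\nabla F(x)|^2\le\mathbb E_g|(\nabla f)(gx)|^2$ almost everywhere. Invariant functions have the same integrals under $\nu$ and $\nu(\cdot\mid H)$, so
$$
\operatorname{Ent}_\nu(F^2)\le A\int|\nabla F|^2d\nu\le A\int|\nabla f|^2d\nu .
$$
For the last term of (4), apply (1) to $u(g)=f(gx)$ and integrate in $x$. This gives (3).

### Step 3. Compare the two

Let $p\ge2$. On a chamber $H$, the function $-\log w$ is convex. So is
$$
\max(|x|^2,|x|^p)-|x|^2=(|x|^p-|x|^2)_+,
$$
because $(r^p-r^2)_+$ is convex and nondecreasing on $[0,\infty)$. By Bakry–Émery, the probability measure proportional to $\mathbf 1_He^{-\max(|x|^2,|x|^p)}dm$ satisfies $\mathrm{LS}(1)$. Since $0\le\max(|x|^2,|x|^p)-|x|^p\le1$, Holley–Stroock shows that $\mu(\cdot\mid H)$ satisfies $\mathrm{LS}(e)$.

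Also $c_\alpha\ge\frac12$: use its first term when $|x|\le1$ and its second when $|x|\ge1$. Thus (3) and (2) give, for $f\in C_c^\infty$,
$$
\operatorname{Ent}_\mu(f^2)\le e\int|\nabla f|^2d\mu+2B\sum_\alpha k_\alpha\int c_\alpha(\delta_\alpha f)^2d\mu\le\max(e,2B)\,\mathcal E(f).
$$
For $p=2$ no perturbation is needed and $c_\alpha\ge1$, so the constant is $\max(1,B)$.

The inequality extends to $H^1_k(\mu)$ by Fatou's lemma, since $t\log t\ge-1/e$, and by the following density lemma. ∎

**Lemma.** *$C_c^\infty$ is dense in $H^1_k(\mu_p)$ for $p>1$, and in $H^1_k(m)$.*

*Proof.* Take radial cutoffs $\chi_n\in C_c^\infty$ with $0\le\chi_n\uparrow1$ and $\|\nabla\chi_n\|_\infty\to0$. The product rule in (D1) passes to weak derivatives by duality, so $\chi_nf\to f$ in the Sobolev norm. We may therefore assume that $f$ and $\nabla_kf$ vanish outside a ball. Then $f\in H^1_k(\mu_2)$.

Let $(\cdot,\cdot)$ be the inner product of $L^2(\mu_2)$, and let $P_n$ be the orthogonal projection onto polynomials of degree at most $n$. For $h\in H_k^1(\mu_2)$ and a polynomial $q$, testing against cutoffs of $qe^{-|x|^2}$ gives
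$$
(T_jh,q)=(h,\,2x_jq-T_jq).
$$
The right side vanishes if $h=f-P_nf$ and $\deg q<n$. Hence $T_jP_nf=P_{n-1}T_jf$.

Polynomials are dense in $L^2(\mu_2)$, as they are for any measure with an exponential moment. So $P_nf\to f$ in $H^1_k(\mu_2)$. Choose a radial $\chi\in C_c^\infty$ with $\chi f=f$. Then $\chi P_nf\to f$ in the required space, because the measures are comparable on the support of $\chi$. ∎

## 4. The constant

**Sign changes.** For $G=\mathbb Z_2^N$, Gross's inequality on the cube [G] reads $\operatorname{Ent}_G(u^2)\le\frac12\sum_\alpha\mathbb E_g(u(g)-u(\sigma_\alpha g))^2$. So Theorem 1 holds with constant $\max(e,1/\min k_\alpha)$, for all $N$ and all $p\geq2$.

**Permutations.** For $G=S_N$, the logarithmic Sobolev inequality for random transpositions [LY] says that $B\le c\log N/(kN)$, with $c$ absolute. For fixed $k$, the constant is again bounded in $N$ and $p$.

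**Optimality.** For $p=2$ no constant below $1$ is possible. Put $d=N+2\sum k_\alpha$ and $f=e^{t|x|^2/2}$, with $0<t<1$. By homogeneity of $w$,
$$
\frac{\operatorname{Ent}_\mu(f^2)}{\int f^2d\mu}=\frac d2\Big(\frac t{1-t}+\log(1-t)\Big),\qquad
\frac{\mathcal E(f)}{\int f^2d\mu}=\frac d2\,\frac{t^2}{1-t}.
$$
The ratio tends to $1$ as $t\uparrow1$. So for $p=2$, Theorem 1 is sharp whenever $B\le1$. For any root system this holds once all multiplicities are large enough. For $\mathbb Z_2^N$ it holds when all $k_\alpha\ge\frac12$.

## 5. The companion inequalities

This section is not needed for Theorem 1. It recovers Proposition 6.2, Theorem 7.3 and Theorem 3.1 of [V1]. The separate, non-tight $L^1$ inequality [V1, Theorem 5.3] is not treated here.

**Theorem 2.** *Below, $C$ depends only on $N,R,k,p$.*

**(a)** *If $p>1$, then $\operatorname{Var}_\mu(f)\le C\mathcal E(f)$ for all $f\in H^1_k(\mu)$.*

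**(b)** *If $1<p<2$, $s=2(p-1)/p$ and $\Phi(t)=t\log^s(1+t)$, then for all $f\in H^1_k(\mu)$,*
$$
\int\Phi(f^2)\,d\mu-\Phi\Big(\int f^2d\mu\Big)\le C\mathcal E(f).
$$

**(c)** *Let $d=N+2\sum k_\alpha$ and $\varepsilon>0$. If $h\in H^1_k(m)$ and $\int h^2dm=1$, then, whenever the left side is defined,*
$$
\int h^2\log h^2\,dm\le\varepsilon\int|\nabla_kh|^2dm+\frac d2\log\frac1\varepsilon+\log\frac{|G|}{Z_2}-d .
$$

### Proof of (a) and (b)

By the Lemma and Fatou's lemma, we may take $0\ne f\in C_c^\infty$. For $p\ge2$, part (a) follows by applying Theorem 1 to $1+\eta f$ and letting $\eta\to0$. So let $1<p<2$.

Write $\|\cdot\|$ for the norm of $L^2(\mu)$, and put $K_r=\{|x|^p<r\}$. On $K_r\setminus\{0\}$ the Hessian of $|x|^p$ is at least $p(p-1)r^{s-1}$. By Bakry–Émery, for each chamber $H$,
$$
\mu(\cdot\mid H\cap K_r)\ \text{ satisfies }\ \mathrm{LS}(Cr^{1-s}). \tag{5}
$$

*A truncation estimate.* We claim that every nonzero bounded Lipschitz $u$ satisfies
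$$
\int u^2\log_+^s\frac{u^2}{\|u\|^2}\,d\mu\le C_0\Big(\|u\|^2+\int|\nabla u|^2d\mu\Big). \tag{6}
$$
We use the standard dyadic truncation. Assume $u\ge0$ and $\|u\|=1$, and set $u_j=\min((u-2^j)_+,2^j)$. For $\nu=\mu(\cdot\mid H\cap K_{4j})$, Chebyshev's inequality gives
$$
\nu(u_j\ne0)\le4^{-j}/\mu(H\cap K_4)\le2^{-j}\qquad(j\ge j_0),
$$
where $j_0\geq1$ does not depend on $u$. By Jensen's inequality, $\operatorname{Ent}_\nu(u_j^2)\ge j\log2\int u_j^2d\nu$.

Apply (5) and sum over the chambers. Outside $K_{4j}$, use $u_j^2\le4^j$ and $\mu(K_{4j}^c)\le e^{-2j}\int e^{|x|^p/2}d\mu$. The result is
$$
j^s\int u_j^2d\mu\le C\int|\nabla u_j|^2d\mu+Cj^s(4/e^2)^j .
$$
Summing over $j\ge j_0$ proves (6), because $\sum_j|\nabla u_j|^2\le|\nabla u|^2$ almost everywhere and $u^2\log_+^s(u^2)\le C(1+\sum_{j\ge j_0}j^su_j^2)$.

*Part (a).* Let $\nu_r=\mu(\cdot\mid K_r)$. By (5), we may apply (3) to $\nu_r$ and $1+\eta f$, and let $\eta\to0$. Since $c_\alpha$ is bounded below by a positive constant on $K_r$, identity (2) gives $\operatorname{Var}_{\nu_r}(f)\le C_r\mathcal E(f)$.

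Put $u=f-\int f\,d\nu_r$ and let $M>1$. Integrate $u^2$ over $K_r$, over $\{u^2>M\|u\|^2\}$, and over the rest. By (6) and (2),
$$
\|u\|^2\le C_r\mathcal E(f)+\frac{C_0}{\log^sM}\big(\|u\|^2+\mathcal E(f)\big)+M\mu(K_r^c)\|u\|^2 .
$$
Choose $M$, and then $r$, so that both coefficients of $\|u\|^2$ on the right are at most $\frac14$. Since $\operatorname{Var}_\mu(f)\le\|u\|^2$, this proves (a).

*Part (b).* Put $a=\|f\|^2$ and $v=|f|-\sqrt a$. Then
$$
0<\|v\|^2=2a-2\sqrt a\int|f|\,d\mu\le2\operatorname{Var}_\mu(f)\le2a .
$$
Let $\ell(t)=\log^s(1+t)$. The left side of (b) equals $\int D(f^2)\,d\mu$, where
$$
D(t)=t\big(\ell(t)-\ell(a)\big)-a\ell'(a)(t-a).
$$
The function $\ell$ is increasing and concave, and $a\ell'(a)\le1$ because $\log(1+a)\ge a/(1+a)$. Hence $D(t)\le\ell'(a)(t-a)^2\le(t-a)^2/a$. This gives $D(f^2)\le9v^2$ where $|f|\le2\sqrt a$.

Elsewhere $|f|\le2v$, and subadditivity of $t\mapsto t^s$ gives
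$$
D(f^2)\le f^2\log^s(f^2/a)\le4v^2\log^s\big(8v^2/\|v\|^2\big).
$$
By (6) and (2), $\int D(f^2)\,d\mu\le C(\|v\|^2+\mathcal E(f))$. Part (a) finishes the proof. ∎

### Proof of (c)

Take $p=2$. The integrand in the last term of (4) is at most $F^2\log|G|$, so
$$
\operatorname{Ent}_{\mu_2}(f^2)\le\int|\nabla f|^2d\mu_2+\log|G|\int f^2d\mu_2 .
$$
For $h\in C_c^\infty$, substitute $f=\sqrt{Z_2}\,e^{|x|^2/2}h$. The terms $\int|x|^2h^2dm$ cancel, and $\int x\cdot\nabla(h^2)\,dm=-d$ by homogeneity. Thus
$$
\int h^2\log h^2\,dm\le\int|\nabla h|^2dm+\log(|G|/Z_2)-d .
$$
The computation of Step 1 without the exponential factor gives $\int|\nabla h|^2dm\le\int|\nabla_kh|^2dm$. Replacing $h$ by $\varepsilon^{d/4}h(\sqrt\varepsilon\,x)$ now proves (c) on $C_c^\infty$.

For compactly supported $h$, the approximants in the Lemma are supported in a fixed ball, so Fatou's lemma applies. For general $h$, apply the inequality to the normalised functions $\chi_nh$, and note that
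$$
\int(\chi_nh)^2\log\big((\chi_nh)^2\big)\,dm=\int\chi_n^2h^2\log h^2\,dm+o(1).
$$
Monotone convergence for the positive and negative parts completes the proof. ∎

## Appendix. The two classical criteria

**Bakry–Émery.** We follow Bobkov and Ledoux [BL]. By mollification, assume that $u$ is smooth with bounded derivatives. Put $\varphi=\log(u^2+\eta)$ with $\eta>0$, and let $M$ bound the norm of its Hessian.

For $x,y\in\Omega$ and small $\theta>0$, set $t=1-\theta$ and $z=tx+\theta y$. Convexity and Taylor's formula give
$$
\varphi(x)-tV(x)-\theta V(y)\le\varphi(x)-\frac{\kappa t}{2\theta}|x-z|^2-V(z)\le\varphi(z)+\frac{\theta|\nabla\varphi(z)|^2}{2(\kappa t-M\theta)}-V(z).
$$
The Prékopa–Leindler inequality states that nonnegative measurable functions with $f_3(tx+\theta y)\ge f_1(x)^tf_2(y)^\theta$ satisfy $\int f_3\ge(\int f_1)^t(\int f_2)^\theta$. It yields
$$
\Big(\int e^{\varphi/t}d\nu\Big)^t\le\int\exp\Big(\varphi+\frac{\theta|\nabla\varphi|^2}{2(\kappa t-M\theta)}\Big)d\nu .
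$$
The two sides agree at $\theta=0$. Comparing derivatives there gives
$$
\operatorname{Ent}_\nu(e^\varphi)\le\frac1{2\kappa}\int|\nabla\varphi|^2e^\varphi d\nu\le\frac2\kappa\int|\nabla u|^2d\nu .
$$
Let $\eta\to0$.

**Holley–Stroock.** We have $\operatorname{Ent}_\nu(v)=\inf_{a>0}\int\big(v\log(v/a)-v+a\big)d\nu$, with a nonnegative integrand. For some $c>0$, we have $c\,\nu\le\nu'\le ec\,\nu$. Hence
$$
\operatorname{Ent}_{\nu'}(u^2)\le ec\operatorname{Ent}_\nu(u^2)\le eA\int|\nabla u|^2d\nu' .
$$
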